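\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\keywords{Schr\"odinger operators, $T1$ criterion, Campanato spaces, Sobolev spaces, testing conditions}
\subjclass[2020]{35J10, 42B20, 42B35, 46E35}

\begin{document}

\title[A $T1$ theorem of arbitrary order]{A $T1$ theorem of arbitrary order for Schr\"odinger operators in H\"older, Sobolev and Besov spaces}
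\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $T1$ criterion of Ma, Stinga, Torrea and Zhang to every order of smoothness and to the Besov and Triebel--Lizorkin scales defined by the critical radius of $-\Delta+V$. The criterion is first strengthened to a two-sided pointwise inequality. In the Sobolev--Slobodeckij spaces of any order $\alpha>0$ and exponent $1<p\le2$, boundedness is then characterized by a test on polynomials and single cubes. This range of $p$ is sharp. A square function test is necessary and sufficient on the whole scale.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

One would like to decide whether a singular or fractional integral respects a given degree of smoothness by applying it to a few simple functions. We study this problem for operators related to
$$\LL=-\Delta+V\quad\hbox{in }\R^n,\quad n\ge3.$$
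Here $0\le V\not\equiv0$ is in the reverse H\"older class $RH_{q_0}$, $q_0\ge n/2$, and $\rho$ denotes its critical radius, see Section \ref{S:spaces}.

T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang \cite{MSTZ} considered $\gamma$-Schr\"odinger-Calder\'on-Zygmund operators $T$ with smoothness exponent $\delta$, under the restriction $\alpha+\gamma<\min\{1,\delta\}$. They proved that $T$ maps $BMO^\alpha_\LL$ into $BMO^{\alpha+\gamma}_\LL$ if and only if the mean oscillation of $T1$ on $B(x,s)$, $s\le\rho(x)/2$, is $O(s^\gamma(s/\rho(x))^\alpha)$. For $\alpha=0$ the last factor is replaced by $1/\log(\rho(x)/s)$. Our purpose is to obtain necessary and sufficient conditions when the smoothness is arbitrary and is no longer measured only in the supremum norm.

We need some notation. Fix $1<r<\infty$ and put $\av{g}_E=(|E|^{-1}\int_E|g|^r)^{1/r}$. Cubes are half-open, with sides parallel to the axes. A cube $Q$ with side $\ell_Q$ and center $x_Q$ is \emph{subcritical} if $\ell_Q\le\rho_Q:=\inf_Q\rho$. Let $\alpha\geq0$ and let $Q$ be dyadic. If $Q$ is subcritical, $\pi^\alpha_Qf$ is the orthogonal projection of $f$, in $L^2(3Q)$, onto the polynomials of degree at most $\alpha$. Otherwise $\pi^\alpha_Qf=0$. Set
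$$\bd^\alpha_Qf=\ell_Q^{-\alpha}(f-\pi^\alpha_Qf),\qquad d^\alpha_Qf=\av{\bd^\alpha_Qf}_{3Q},\qquad D^\alpha_qf(x)=\big\|(d^\alpha_Qf)_{Q\ni x}\big\|_{\ell^q}.$$
The H\"older--Zygmund space $\Lambda^\alpha_\LL$ is defined by $\sup_Qd^\alpha_Qf<\infty$. It equals $BMO^\alpha_\LL$ for $0\le\alpha<1$. Other norms of the sequence $d^\alpha f$ give the Besov and Triebel--Lizorkin spaces of Section \ref{S:spaces}. Throughout,
$$\gamma\ge0,\qquad\beta=\alpha+\gamma,\qquad l=\lfloor\alpha\rfloor,\qquad\pi_Q=\pi_Q^\alpha,$$
and $\PP_l$ is the space of polynomials of degree at most $l$.

We work with \emph{operators of type $(\alpha,\gamma)$}, see Definition \ref{D:type}. They are subject to a Dini type off-diagonal estimate, with no regularity in the second variable of the kernel. They include the operators of \cite{MSTZ}, for every $r$, whenever $\beta<\min\{1,\delta\}$.

\begin{thm}[Pointwise $T1$ theorem]\label{T:point}
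Let $T$ be of type $(\alpha,\gamma)$, where $\alpha>0$ is not an integer, and let $1\le q\le\infty$. If $D^\alpha_qf(x)<\infty$, then $P_xf=\lim_{Q\downarrow x}\pi_Qf$ exists and
$$\big|D^\beta_q(Tf)(x)-D^\beta_q(TP_xf)(x)\big|\le CD^\alpha_qf(x),$$
where the two terms on the left are finite or infinite together. In particular, if $0<\alpha<1$ and $x$ is a Lebesgue point of $f$,
$$\big|D^\beta_q(Tf)(x)-|f(x)|\,D^\beta_q(T1)(x)\big|\le CD^\alpha_qf(x).$$
\end{thm}

The estimate behind this theorem also gives the following statement. For $\beta<1$ it contains Theorems 1.1 and 1.2 of \cite{MSTZ}.

\begin{thm}[Criterion for $\Lambda^\alpha_\LL$, $\alpha\ge0$]\label{T:holder}
An operator $T$ of type $(\alpha,\gamma)$ is bounded from $\Lambda^\alpha_\LL$ into $\Lambda^\beta_\LL$ if and only if there is $C$ such that, for all subcritical dyadic cubes $Q$,
\begin{align*}
\rho_Q^{\alpha-|\nu|}\,d^\beta_Q\big(T(\cdot-x_Q)^\nu\big)&\le C,\qquad|\nu|<\alpha,\\
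\log(2\rho_Q/\ell_Q)\,d^\beta_Q\big(T(\cdot-x_Q)^\nu\big)&\le C,\qquad|\nu|=\alpha.
\end{align*}
\end{thm}

Our main results concern finite exponents. We call $R$ a \emph{test cube} if $4R$ is subcritical, and we put
$$\widehat R=\{Q\hbox{ dyadic}:x_Q\in R,\ \ell_Q\le\ell_R\}.$$
For $r=p$, the Sobolev--Slobodeckij space $W^{\alpha,p}_\LL$ has the norm $(\sum_Q|Q|(d^\alpha_Qf)^p)^{1/p}$. The local energy form of order $\beta$ is
$$\EE_R(g,h)=\sum_{Q\in\widehat R}\int_{3Q}|\bd^\beta_Qg|^{p-2}\,\bd^\beta_Qg\;\bd^\beta_Qh.$$

\begin{thm}[Criterion for $W^{\alpha,p}_\LL$, $1<p\le2$]\label{T:sob}
Let $\alpha>0$, $1<r=p\le2$, and let $T$ be of type $(\alpha,\gamma)$. Then $T$ is bounded from $W^{\alpha,p}_\LL$ into $W^{\beta,p}_\LL$ if and only if, for all test cubes $R$ and all $P\in\PP_l$, we have $\EE_R(TP,TP)<\infty$ and
\begin{equation}\label{test}
|\EE_R(TP,T\phi)|\le C\,\EE_R(TP,TP)^{1/p'}\|\phi\|_{W^{\alpha,p}_\LL},\qquad\phi\in C^\infty_c(\R^n).
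\end{equation}
For every $2<p<\infty$, in contrast, the constant in \eqref{test} does not control the norm of $T$.
\end{thm}

Thus the adjoint of $T$ is tested only on a finite dimensional family for each cube, built from $T1$ and the other images of monomials. The remaining exponents are covered by testing several cubes at once.

\begin{thm}[Criterion for the whole scale]\label{T:scale}
Let $\alpha>0$, $1<r\le2$, let $X^\alpha_\LL$ be one of the Besov or Triebel--Lizorkin spaces of Definition \ref{D:spaces}, and let $T$ be of type $(\alpha,\gamma)$. Then $T$ is bounded from $X^\alpha_\LL$ into $X^\beta_\LL$ if and only if, for all finite families of test cubes $R_i$, polynomials $P_i\in\PP_l$ and functions $\phi_i\in C_c^\infty(\R^n)$, the left side of the following inequality is finite and
\begin{multline}\label{quad}
\Big\|\Big(\sum_i1_{\widehat R_i}\,(d^\beta TP_i)^2\Big)^{1/2}\Big\|_X\\
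\le C\Big\|\Big(\sum_i1_{\widehat R_i}\,\big(d^\beta T(P_i+\phi_i)\big)^2\Big)^{1/2}\Big\|_X+C\Big\|\Big(\sum_i(d^\alpha\phi_i)^2\Big)^{1/2}\Big\|_X.
\end{multline}
\end{thm}

Condition \eqref{quad} says that $TP$ cannot be cancelled on a cube by a small perturbation of $P$. For the operators of \cite{MSTZ} we may take $r$ close to $1$. The theorem then covers all $1<p<\infty$, with $1\le q\le\infty$ in the Besov case and $1<q\le\infty$ in the Triebel--Lizorkin case. All the criteria are quantitative. We do not treat $p\le1$, the order $\alpha=0$ with $p<\infty$, or the Lipschitz space $BMO^1_\LL$, which is smaller than $\Lambda^1_\LL$.

As an application, the regularity estimates of \cite[Theorems 1.3 and 1.4]{MSTZ} hold pointwise. We refer to \cite[Section 4]{MSTZ} for the definitions of the operators.

\begin{thm}\label{T:appl}
Let $\alpha\ge0$, $1\le q\le\infty$ and $\alpha_0=\min\{1,2-n/q_0\}$. The inequality $D^{\beta}_q(Tf)(x)\le CD^\alpha_qf(x)$ holds for every $x$ in the following cases.
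\begin{enumerate}[$\bullet$]
\item $T$ is the maximal operator of the heat semigroup or of the generalized Poisson operators, the heat or Poisson $g$-function, or a Laplace transform type multiplier, with $\gamma=0$ and $\alpha<\alpha_0$.
\item $T$ is an $\LL$-Riesz transform, with $\gamma=0$, $q_0>n$ and $\alpha<1-n/q_0$.
\item $T=\LL^{-\gamma/2}$, with $\gamma>0$ and $\beta<\alpha_0$.
\end{enumerate}
If $\alpha>0$, these operators are bounded from each $X^\alpha_\LL$ into $X^\beta_\LL$.
\end{thm}

The criterion of \cite{MSTZ} has its roots in \cite{DJ} and, for the harmonic oscillator, in \cite{BCFST}. It was extended to kernels with integral smoothness by T. A. Bui, J. Li and F. K. Ly \cite{BLL}. Weighted versions are due to B. Bongioanni, E. Harboure and P. Quijano \cite{BHQ} and to E. Dalmasso, G. R. Lezama and M. Toschi \cite{DLT}. These works concern Campanato spaces of order less than one. Adapted Lipschitz spaces of higher order are studied in \cite{DT}, and conditions on monomials in local Hardy spaces appear in \cite{BL}. Pointwise regularity of singular integrals goes back to \cite{CZ}.

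In classical Besov spaces, $T1$ theorems were proved by P. G. Lemari\'e \cite{Le}, M. Meyer \cite{Me} and A. Youssfi \cite{Yo}. See also \cite{PT} for Sobolev spaces on domains, and \cite{DP} for weighted Hardy--Sobolev inequalities. When $\alpha<1$, Theorem \ref{T:point} leads to a scalar trace inequality, of the kind treated in \cite{KS,MS}. When $\alpha\ge1$, the scalar measure becomes a family of seminorms on $\PP_l$ that may degenerate in varying directions, and positivity is lost. This is the main difficulty. To our knowledge, Theorems \ref{T:sob} and \ref{T:scale} are new for $\alpha\geq1$ even when $V$ is constant.

Several ideas are borrowed. The reduction to trees follows the treatment of well localized operators in \cite{NTV}. Lemma \ref{L:hilbert} is a local $Tb$ theorem in the spirit of \cite{Ch}, and its proof adapts the Bellman function with a parameter of A. Culiuc and S. Treil \cite{CT}. Quadratic testing comes from the two weight theory \cite{Vu}. The passage from $L^2$ to lattices is a variant of Rubio de Francia's method, in the form found in \cite{KLW}.

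Section \ref{S:spaces} describes the spaces. Section \ref{S:proofs} contains the proofs of Theorems \ref{T:point}--\ref{T:scale} and the examples showing sharpness. Theorem \ref{T:appl} is proved in Section \ref{S:appl}. Functions are real valued unless stated otherwise, and $a\lesssim b$ means $a\le Cb$.

\section{The spaces $X^\alpha_\LL$}\label{S:spaces}

The critical radius is $\rho(x)=\sup\{s>0:s^{2-n}\int_{B(x,s)}V\le1\}$. By \cite[Lemma 1.4]{Sh},
$$\rho(y)\lesssim\rho(x)+|x-y|,\qquad\hbox{and}\qquad\rho(y)\sim\rho(x)\quad\hbox{if }|x-y|\le A\rho(x),$$
the second constant depending on $A$. Hence, for fixed $A$, we have $\rho\sim\rho_Q$ on $AQ$ if $Q$ is subcritical, and $\rho\lesssim\ell_Q$ on $AQ$ if it is not. Nothing else about $V$ is used before Section \ref{S:appl}.

Let $Q^{(k)}$ be the $k$th ancestor of a dyadic cube $Q$. The projection $\pi_Q$ is uniformly bounded on $L^r(3Q)$. Also, for $P\in\PP_l$,
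\begin{equation}\label{poly}
\av{P}_{3Q^{(k)}}\lesssim2^{kl}\av{P}_{3Q},\qquad\av{\pi_{Q^{(1)}}f-\pi_Qf}_{3Q}\lesssim\ell_Q^\alpha\big(d^\alpha_Qf+d^\alpha_{Q^{(1)}}f\big).
\end{equation}

For a sequence $a=(a_Q)$ indexed by dyadic cubes, write $a_j=\sum_{\ell_Q=2^j}|a_Q|1_Q$ and
$$\|a\|_{\mathbf b_{p,q}}=\big\|(\|a_j\|_{L^p})_j\big\|_{\ell^q},\qquad\|a\|_{\mathbf f_{p,q}}=\big\|\,\|(a_j)_j\|_{\ell^q}\big\|_{L^p}.$$

\begin{defn}\label{D:spaces}
Let $X$ be either $\mathbf b_{p,q}$ with $r\le p<\infty$, $1\le q\le\infty$, or $\mathbf f_{p,q}$ with $r<p<\infty$, $r<q\le\infty$. For $\alpha>0$, the space $X^\alpha_\LL$ consists of the $f\in L^r_{\rm loc}$ with $\|f\|_{X^\alpha_\LL}:=\|d^\alpha f\|_X<\infty$.
\end{defn}

The choice $X=\mathbf b_{p,p}$ gives $W^{\alpha,p}_\LL$. If $\rho\equiv1$ we obtain the classical spaces $B^\alpha_{p,q}$ and $F^\alpha_{p,q}$, see \cite[Section 3.5]{Tr}. For any cubes $I_j(x)\ni x$, the map
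\begin{equation}\label{FS}
(a_j(x))_j\longmapsto(\av{a_j}_{I_j(x)})_j
\end{equation}
is bounded in the norm of $\mathbf f_{p,q}$, by the Fefferman--Stein inequality \cite{FS}. If for each $j$ the cubes are fixed dilates of those of one dyadic generation, it is also bounded in the norm of $\mathbf b_{p,q}$, by Jensen's inequality. Shifts in $j$ preserve both norms.

A \emph{bump} for $Q$ is a function $\psi\in C_c^\infty(3Q)$ with $|\partial^\nu\psi|\le\ell_Q^{\alpha-|\nu|}$ for $|\nu|\le l+1$.

\begin{lem}\label{L:atoms}
Let $\alpha>0$.
\begin{enumerate}[(a)]
\item Let $\psi_Q$ be bumps for the subcritical dyadic cubes, and let $c\in X$. Then $f=\sum c_Q\psi_Q$ converges in $L^r_{\rm loc}$ and, for every dyadic $I$,
$$d^\alpha_If+\ell_I^{-\alpha}\Big\langle\sum_{\ell_Q<\ell_I}c_Q\psi_Q\Big\rangle_{3I}\le(\mathcal Bc)_I.$$
Here $\mathcal B$ is a monotone sublinear operator, bounded on $X$. If $r\le2$, then $(\sum_i(\mathcal Bc^i)^2)^{1/2}\le\mathcal B((\sum_i|c^i|^2)^{1/2})$.
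\item Let $\varepsilon>0$. There are boundedly many families of bumps $\psi_{Q,\iota}$, indexed by the dyadic cubes with $\ell_Q\le\varepsilon\rho_Q$, linear functionals $c_{Q,\iota}$, and an integer $a$, such that every $f\in X^\alpha_\LL$ satisfies
$$f=\sum_{\iota}\sum_Qc_{Q,\iota}(f)\psi_{Q,\iota},\qquad|c_{Q,\iota}(f)|\lesssim d^\alpha_{Q^{(a)}}f.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $g_k=\sum_{\ell_Q=2^k}c_Q\psi_Q$ and let $\ell_I=2^j$. If $k\le j$, then
$$2^{-j\alpha}\av{g_k}_{3I}\lesssim2^{-(j-k)\alpha}\av{c_k}_{7I}.$$
If $k>j$, then
$$d^\alpha_Ig_k\lesssim2^{-(k-j)(l+1-\alpha)}\av{c_k}_{7I^{(k-j)}}.$$
For subcritical $I$ this is Taylor's formula. For other $I$ it holds because $g_k=0$ on $3I$ unless $k-j$ is bounded. So we may take
$$(\mathcal Bc)_I=C\sum_k2^{-\epsilon|j-k|}\av{c_k}_{7I^{((k-j)_+)}},\qquad\epsilon=\min\{\alpha,l+1-\alpha\}.$$
Boundedness follows from \eqref{FS}, and the last assertion from Minkowski's inequality. The series converges because $\av{c_k}_{7I}\lesssim|I|^{-1/p}\|c\|_X$ and only finitely many $k>j$ contribute on $3I$.

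(b) Let $(\varphi_Q)_{\ell_Q=2^j}$ be the usual smooth partition of unity with $\varphi_Q$ supported in $2Q$. For a small $\varepsilon'>0$, set $P_Q=\pi_Qf$ if $\ell_Q\le\varepsilon'\rho_Q$, and $P_Q=0$ otherwise. The functions $f_j=\sum_{\ell_Q=2^j}\varphi_QP_Q$ tend to $f$ in $L^r_{\rm loc}$ as $j\to-\infty$. They vanish on a given compact set for large $j$. Thus
$$f=\sum_j(f_j-f_{j+1})=\sum_Q\ \sum_{\ell_{Q'}=2\ell_Q}\varphi_Q\varphi_{Q'}(P_Q-P_{Q'}).$$
If $\varepsilon'$ is small, the nonzero terms have $\ell_Q\le\varepsilon\rho_Q$. Expand $P_Q-P_{Q'}$ in the monomials $((y-x_Q)/\ell_Q)^\nu$. When $2Q$ meets $2Q'$, the coefficients are at most a constant times
$$\av{f-P_Q}_{3Q}+\av{f-P_{Q'}}_{3Q'}\lesssim\ell_Q^\alpha d^\alpha_{Q^{(a)}}f.$$
Here $a$ is so large that $3Q^{(a)}\supset3Q'$, and that $Q^{(a)}$ is not subcritical if $\ell_Q>\varepsilon'\rho_Q$ or $\ell_{Q'}>\varepsilon'\rho_{Q'}$.
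\end{proof}

The proof of (b) works with $L^1$ averages. Hence $X^\alpha_\LL$ is the same for all admissible $r$.

\section{Operators and proofs of the main results}\label{S:proofs}

\subsection{Operators of type $(\alpha,\gamma)$}

Put $A_0(Q)=3Q$ and $A_k(Q)=3Q^{(k)}\setminus3Q^{(k-1)}$ for $k\geq1$.

\begin{defn}\label{D:type}
A linear map $T$ from compactly supported $L^r$ functions into $L^r_{\rm loc}$ is of \emph{type $(\alpha,\gamma)$} if, for all dyadic $Q$ and $k\ge0$,
\begin{equation}\label{type}
d^\beta_Q(Tg)\le\theta_k\,(2^k\ell_Q)^{-\alpha}\av{g}_{3Q^{(k)}}\qquad\hbox{whenever }g=0\hbox{ off }A_k(Q).
\end{equation}
We require $\sum\theta_k<\infty$ if $\alpha$ is not an integer, and $\sum(k+1)\theta_k<\infty$ if it is.
\end{defn}

Here is the model case. Suppose that $\av{Tg}_I\lesssim\ell_I^\gamma\av{g}_I$ for $g$ supported in a cube $I$. Suppose that, away from the support of $g$, $T$ has a kernel such that, for some $\delta>\beta$,
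$$|K(x,y)|\lesssim|x-y|^{\gamma-n}\big(1+|x-y|/\rho(x)\big)^{-\delta}.$$
Finally, suppose that for $|y-x_Q|\ge C\ell_Q$ the function $K(\cdot,y)$ differs on $3Q$ from a polynomial of degree at most $\beta$ by $O(\ell_Q^\delta|y-x_Q|^{\gamma-n-\delta})$. Then \eqref{type} holds with $\theta_k=C2^{-k(\delta-\beta)}$. Indeed, for small $k$ we use the local bound. For large $k$ we use the smoothness if $Q$ is subcritical, and the decay if it is not.

The operators in \cite[Definition 3.1]{MSTZ} satisfy these kernel conditions when $\beta<\min\{1,\delta\}$. They also satisfy the local bound for every $r$. For $\gamma=0$ this is Calder\'on--Zygmund theory. For $\gamma>0$ it follows from Young's inequality, since $T$ is the integral operator with kernel $K$. To see this, note that the difference $S$ of the two operators preserves supports and maps some $L^{p_1}$ into $L^{p_2}$ with $p_2>p_1$. Cutting a bounded, compactly supported $g$ into cubes of side $h$ gives $\|Sg\|_{p_2}^{p_2}\lesssim h^{n(p_2/p_1-1)}\to0$.

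Let $g\in L^r_{\rm loc}$ satisfy $\av{g}_{B(0,s)}=O(s^\alpha)$ as $s\to\infty$. This holds if $g$ belongs to $\PP_l$, $\Lambda^\alpha_\LL$ or $X^\alpha_\LL$, or if $D^\alpha_\infty g$ is finite at some point. By \eqref{type} for non-subcritical cubes, $Tg:=\lim_{s\to\infty}T(g1_{B(0,s)})$ exists in $L^r_{\rm loc}$. This agrees with the definition in \cite{MSTZ}, and
\begin{equation}\label{sum}
d^\beta_Q(Tg)\le\sum_{k\ge0}\theta_k(2^k\ell_Q)^{-\alpha}\av{g}_{3Q^{(k)}}.
\end{equation}
In particular, by \eqref{poly},
\begin{equation}\label{semi}
|P|_Q:=d^\beta_Q(TP)\lesssim\ell_Q^{-\alpha}\av{P}_{3Q},\qquad P\in\PP_l.
\end{equation}

\begin{lem}\label{L:master}
There is a nonnegative summable sequence $(\tau_i)$ such that
$$d^\beta_Q\big(T(f-\pi_Qf)\big)\le\sum_{i\ge0}\tau_i\,d^\alpha_{Q^{(i)}}f=:(\mathcal Ad^\alpha f)_Q.$$
\end{lem}

\begin{proof}
Telescoping with \eqref{poly} gives
$$(2^k\ell_Q)^{-\alpha}\av{f-\pi_Qf}_{3Q^{(k)}}\lesssim\sum_{i=0}^k2^{-(k-i)(\alpha-l)}d^\alpha_{Q^{(i)}}f.$$
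Insert this in \eqref{sum} and take $\tau_i=C\sum_{k\ge i}\theta_k2^{-(k-i)(\alpha-l)}$.
\end{proof}

The operator $\mathcal A$ is bounded on $X$ and has the same $\ell^2$ property as $\mathcal B$.

\subsection{Proofs of Theorems \ref{T:point} and \ref{T:holder}}

\begin{proof}[Proof of Theorem \ref{T:point}]
Since $\alpha>l$, \eqref{poly} shows that $\pi_Qf$ converges as $Q\downarrow x$, and that
$$\ell_Q^{-\alpha}\av{\pi_Qf-P_xf}_{3Q}\lesssim\sum_{x\in I\subset Q}(\ell_I/\ell_Q)^{\alpha-l}d^\alpha_If,\qquad Q\ni x.$$
By \eqref{semi} and Lemma \ref{L:master}, the sequence $(d^\beta_QT(f-P_xf))_{Q\ni x}$ is dominated by the convolution of $(d^\alpha_Qf)_{Q\ni x}$ with a fixed element of $\ell^1(\mathbb Z)$. Hence $D^\beta_q(Tf-TP_xf)(x)\lesssim D^\alpha_qf(x)$, and we apply the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:holder}]
By Lemma \ref{L:master}, $T$ is bounded if and only if $|\pi_Qf|_Q\lesssim\|f\|_{\Lambda^\alpha_\LL}$ for all subcritical $Q$. Let $\omega_\nu(Q)=\sum_I\ell_I^{\alpha-|\nu|}$, where $I$ runs over the subcritical dyadic cubes containing $Q$. This number is comparable to the factor in the statement. By \eqref{poly}, the coefficient of $(y-x_Q)^\nu$ in $\pi_Qf$ is $O(\omega_\nu(Q)\|f\|_{\Lambda^\alpha_\LL})$. This proves sufficiency.

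Conversely, let $\chi\in C_c^\infty$ equal $1$ on $[-2,2]^n$. For the same cubes $I$ put
$$g_I(y)=\ell_I^{\alpha-|\nu|}(y-x_Q)^\nu\chi\big((y-x_Q)/\ell_I\big).$$
As in Lemma \ref{L:atoms}(a), for every dyadic $S$,
$$d^\alpha_Sg_I\lesssim\min\{(\ell_S/\ell_I)^{l+1-\alpha},(\ell_I/\ell_S)^{\alpha+n/r}\}.$$
So $f=\sum_Ig_I$ has bounded norm in $\Lambda^\alpha_\LL$, while $\pi_Qf=\omega_\nu(Q)(y-x_Q)^\nu$.
\end{proof}

\subsection{Two embedding lemmas on trees}

Consider a finite forest. We write $Q\subset R$ if the node $Q$ equals or descends from $R$, and $\ch^s(Q)$ for the nodes exactly $s$ generations below $Q$. To each node $R$ corresponds a subset $\widehat R$ of a measure space. These sets are nested for comparable nodes and disjoint otherwise. Write $\|\cdot\|_R$ and $\dist_R$ for the norm and the distance in $L^p(\widehat R)$.

Let $\WW\subset L^p$ be a subspace of dimension at most $\kappa$. Let $u_Q$ be functions supported in $\widehat Q$ such that, for some $\epsilon>0$,
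\begin{equation}\label{H}
\|u_Q\|_p\le1,\qquad\sum_{R\in\ch^s(Q)}\dist_R(u_Q,\WW)^p\le2^{-\epsilon sp},\quad s\ge0.
\end{equation}
We look for bounds on $Uc=\sum_Qc_Qu_Q$ as an operator from $\ell^p$ to $L^p$ that do not depend on the forest. Put $J(w)=|w|^{p-2}w$ and $t=p'$.

\begin{lem}\label{L:Lp}
Let $1<p\le2$. Assume \eqref{H} and
\begin{equation}\label{T}
\sum_{Q\subset R}\Big|\int J(w)u_Q\Big|^t\le K\|w\|_R^p\qquad\hbox{for all nodes }R\hbox{ and all }w\in\WW.
\end{equation}
Then $\|U\|\le C(p,\kappa,\epsilon,K)$.
\end{lem}

\begin{proof}
A \emph{corona} is a set $\CC$ of nodes with a largest element, which contains all the nodes lying between two of its members. Let $U_\CC$ be the restriction of $U$ to sequences supported in $\CC$. Fix a small $\eta=\eta(\kappa)>0$. For $0\le k\le\kappa$, call $\CC$ \emph{$k$-regular} if there are $w_1,\dots,w_k\in\WW$ such that, for all $Q\in\CC$, the norms $\|w_j\|_Q$ are positive and the numbers
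$$G_{ij}(Q)=\|w_i\|_Q^{-1}\|w_j\|_Q^{1-p}\int_{\widehat Q}w_iJ(w_j)$$
satisfy $|G_{ij}(Q)|\le\eta$ for $i<j$. Since $G_{ii}=1$ and $|G_{ij}|\le1$, we can choose $\eta$ so that $\det G(Q)\ge1/2$.

We prove by downward induction on $k$ that $\|U_\CC\|\le C_k$ on $k$-regular coronas. The case $k=0$ gives the lemma. So let $\CC$ be $k$-regular, and assume the claim for $k+1$ if $k<\kappa$. Let $\VV$ be the span of the $w_i$, let $\mu_i$ be the measure with density $|w_i|^p$, and fix $g\in L^t$.

\emph{Step 1. Projections.} For $Q\in\CC$, let $E_Qg=1_{\widehat Q}\sum_j\gamma_{j,Q}J(w_j)$ be the unique function of this form with $\int_{\widehat Q}(g-E_Qg)w=0$ for all $w\in\VV$. Thus $B\gamma=\xi$, where
$$B_{ij}=\frac1{\mu_i(\widehat Q)}\int_{\widehat Q}w_iJ(w_j),\qquad\xi_i=\xi_{i,Q}(g)=\frac1{\mu_i(\widehat Q)}\int_{\widehat Q}gw_i.$$
The matrix $B$ is conjugate to $G(Q)$ by the diagonal matrix with entries $\|w_i\|_Q^{p-1}$. Therefore
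\begin{equation}\label{Enorm}
\|E_Qg\|_t^t\lesssim\sum_i|\xi_{i,Q}(g)|^t\mu_i(\widehat Q).
\end{equation}
Moreover, by the Cayley--Hamilton theorem, $B^{-1}=\sum_{m<k}c_mB^m$ with bounded coefficients $c_m$. Define
$$Mg(x)=\sum_i|w_i(x)|^{p-1}\sup_{Q\in\CC,\ \widehat Q\ni x}\frac1{\mu_i(\widehat Q)}\int_{\widehat Q}|gw_i|.$$
Doob's inequality for each $\mu_i$ shows that $M$ is bounded on $L^t$. On $\widehat Q$ we have $|\xi_i||w_i|^{p-1}\le Mg$. If $|y_j||w_j|^{p-1}\le h$ on $\widehat Q$ for all $j$, then $|(By)_i||w_i|^{p-1}\le kMh$ there. Consequently
\begin{equation}\label{max}
\sup_{Q\in\CC}1_{\widehat Q}|\gamma_{j,Q}||w_j|^{p-1}\lesssim\sum_{m=1}^kM^mg,\qquad\Big\|\sum_{m=1}^kM^mg\Big\|_t\lesssim\|g\|_t.
\end{equation}
Suppose that $\lambda_S\ge0$ and $\sum_{S\subset R}\lambda_S\lesssim\mu_j(\widehat R)$ for all $R\in\CC$. Then \eqref{max} and the layer cake formula give
\begin{equation}\label{carl}
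\sum_{S\in\CC}|\gamma_{j,S}|^t\lambda_S\lesssim\int\sup_{S\in\CC}1_{\widehat S}|\gamma_{j,S}|^t\,d\mu_j\lesssim\|g\|_t^t.
\end{equation}

\emph{Step 2. Differences.} Let $\FF\subset\CC$ be any family containing the top of $\CC$. For $S\in\FF$, let $\FF^m(S)$ be its $m$th generation of descendants in $\FF$, and put
$$\Delta_Sg=1_{\widehat S}(g-E_Sg)-\sum_{S'\in\FF^1(S)}1_{\widehat{S'}}(g-E_{S'}g).$$
This function is supported in $\widehat S$ and annihilates $\VV$. We claim that
\begin{equation}\label{cotype}
\sum_{S\in\FF}\|\Delta_Sg\|_t^t\lesssim\|g\|_t^t.
\end{equation}
On $\widehat S\setminus\bigcup\widehat{S'}$ we have $\Delta_Sg=g-E_Sg$. These sets are disjoint as $S$ varies, so their contribution is controlled by \eqref{max}. On $\widehat{S'}$ we have $\Delta_Sg=E_{S'}(g-E_Sg)$. Introduce the seminorms
$$\nabla_{i,S}(f)=\Big(\sum_{S'\in\FF^1(S)}|\xi_{i,S'}(f)-\xi_{i,S}(f)|^t\mu_i(\widehat{S'})\Big)^{1/t}.$$
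Since $\xi_{i,S}(g-E_Sg)=0$, \eqref{Enorm} bounds the remaining part of $\|\Delta_Sg\|_t^t$ by a constant times
$$\sum_i\nabla_{i,S}(g)^t+\sum_{i,j}|\gamma_{j,S}|^t\,\nabla_{i,S}(J(w_j))^t.$$
Now $\xi_{i,S}(f)$ is the $\mu_i$-average of $f/J(w_i)$ on $\widehat S$. Differences of averages are orthogonal in $L^2(\mu_i)$ and bounded in $L^\infty$. As $t\ge2$, interpolation gives
$$\sum_{S\in\FF,\ S\subset R}\nabla_{i,S}(f)^t\lesssim\int_{\widehat R}|f|^t.$$
We apply this to $g$ and to $J(w_j)$, and use \eqref{carl}. This proves \eqref{cotype}.

\emph{Step 3. Stopping nodes.} Put $\nu_Q(w)=\dist_Q(w,\VV)^p$, and note that $\sum\nu_Q\le\nu_R$ for incomparable nodes $Q\subset R$. We construct $\FF$ so that, for every $S\in\FF$,
\begin{equation}\label{sparse}
\sum_{S'\in\FF^1(S)}\nu_{S'}\le\tfrac12\nu_S\quad\hbox{on }\WW,\qquad\|U_{\CC_S}\|\lesssim1.
\end{equation}
Here $\CC_S$ consists of the nodes of $\CC$ whose smallest ancestor in $\FF$ is $S$.

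Given $S$, choose an Auerbach basis $(e_i)$ of $\WW$ modulo the kernel of the seminorm $\nu_S^{1/p}$. Put $\sigma(Q)=\sum_i\nu_Q(e_i)$ for $Q\subset S$. Then $\sigma(S)\le\kappa$ and $\nu_Q(w)\le\kappa^{p-1}\sigma(Q)\nu_S(w)$.

We describe one round, starting at a node $R\in\CC$, $R\subset S$. If $\sigma(R)=0$, which is always so when $k=\kappa$, we stop at all the children of $R$ in $\CC$. Otherwise, choose $i$ with $\nu_R(e_i)\ge\sigma(R)/\kappa$. Let $w\in e_i+\VV$ minimize $\|w\|_R$, so that $\int_{\widehat R}J(w)w_j=0$ for $j\le k$. We stop at the maximal $Q\in\CC$, $Q\subset R$, for which $\|w\|_Q=0$ or, for some $j\le k$,
$$\Big|\int_{\widehat Q}J(w)w_j\Big|>\eta\|w\|_Q^{p-1}\|w_j\|_Q.$$
The nodes passed before stopping form a $(k+1)$-regular corona, with $w_{k+1}=w$. Apply the inequality $|a+b|^p\le|a|^p+pJ(a)b+C_p|b|^p$ with $a=w$ and $b$ a suitable multiple of $w_j$. It shows that $\nu_Q(e_i)\le(1-c)\|w\|_Q^p$ at each stopping node, where $c=c(p,\eta)>0$. Since $\|w\|_R^p=\nu_R(e_i)$, we get in both cases
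$$\sum_{Q\ \rm stopping}\sigma(Q)\le(1-c/\kappa)\,\sigma(R).$$

Start at $S$, and repeat the round from each stopping node, for $N$ generations, where $(1-c/\kappa)^N\kappa^p\le1/2$. Let $\FF^1(S)$ be the last generation. Then the first part of \eqref{sparse} holds. The set $\CC_S$ is a union of $N$ layers. Each layer consists of single nodes and $(k+1)$-regular coronas, with incomparable tops. By \eqref{H} and the inductive hypothesis, the second part of \eqref{sparse} holds too.

\emph{Step 4. Summation.} Let $c$ be supported in $\CC$, and let $\|c\|_S$ be its $\ell^p$ norm on $\CC_S$. Put $F_S=\sum_{Q\in\CC_S}c_Qu_Q$, so that $\|F_S\|_p\lesssim\|c\|_S$. A node of $\FF^m(S)$ lies at least $m$ generations below each of its ancestors in $\CC_S$. Hence \eqref{H} and Minkowski's inequality give
$$\Big(\sum_{S'\in\FF^m(S)}\dist_{S'}(F_S,\WW)^p\Big)^{1/p}\lesssim\sum_{s\ge m}2^{-\epsilon s}\|c\|_S,\qquad m\geq1.$$
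Use this to replace $F_S$ by an element of $\WW$ on each node of $\FF^{\lfloor m/2\rfloor}(S)$, and apply \eqref{sparse} to the remaining generations. For some $\epsilon'>0$ we obtain
\begin{equation}\label{decay}
\Big(\sum_{S'\in\FF^m(S)}\dist_{S'}(F_S,\VV)^p\Big)^{1/p}\lesssim2^{-\epsilon'm}\|c\|_S,\qquad m\ge0.
\end{equation}

On $\widehat S$ we have $g=E_Sg+\sum_{m\ge0}\sum_{S'\in\FF^m(S)}\Delta_{S'}g$. By H\"older's inequality, \eqref{cotype} and \eqref{decay}, the differences contribute $O(\|g\|_t\|c\|_p)$ to $\sum_S\int gF_S$. For the remaining terms,
$$\sum_S\sum_{Q\in\CC_S}\Big|\int(E_Sg)u_Q\Big|^t\lesssim\sum_j\sum_S|\gamma_{j,S}|^t\sum_{Q\in\CC_S}\Big|\int J(w_j)u_Q\Big|^t\lesssim\|g\|_t^t,$$
by \eqref{T} and \eqref{carl}. Thus $|\int g\,U_\CC c|\lesssim\|g\|_t\|c\|_p$.
\end{proof}

In the next lemma, $L^2$ may be any real Hilbert space. The multiplications by $1_{\widehat R}$ may be any orthogonal projections $1_R$ with the same relations of inclusion and disjointness.

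\begin{lem}\label{L:hilbert}
Let $p=2$. Assume \eqref{H} and
\begin{equation}\label{NC}
\|w\|_R\le K\big(\|w+Uc\|_R+\|c\|_2\big)
\end{equation}
for all $R$, all $w\in\WW$ and all $c$ supported in $\{Q\subset R\}$. Then $\|U\|\le C(\kappa,\epsilon,K)$.
\end{lem}

\begin{proof}
Let $E_R$ be the orthogonal projection onto $1_R\WW$, and let $R'$ run over the children of $R$. The operators $\Delta_R=(1_R-E_R)-\sum_{R'}(1_{R'}-E_{R'})$ are mutually orthogonal projections, and
$$u_Q-E_Qu_Q=\sum_{s\ge0}\sum_{R\in\ch^s(Q)}\Delta_Ru_Q,\qquad\|\Delta_Ru_Q\|\le\dist_R(u_Q,\WW).$$
For fixed $s$, the inner sums are orthogonal as $Q$ varies. By \eqref{H}, the map $c\mapsto\sum c_Q(u_Q-E_Qu_Q)$ is bounded. After enlarging $K$, we may therefore assume that $u_Q=1_Qv_Q$ with $v_Q\in\WW$.

Consider the quadratic forms on $\WW$
$$W_R(w)=\|w\|_R^2,\qquad\widetilde W_R(w)=\min_c\big(\|w+Uc\|_R^2+\|c\|_2^2\big),$$
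where $c$ is supported in $\{Q\subset R\}$. Let $W_R'$ be the same minimum with $c_R=0$. By \eqref{NC}, the form $M_R=W_R-\widetilde W_R$ satisfies $0\le M_R\le(1-c_0)W_R$, with $c_0=c_0(K)>0$. Clearly $W_R-W'_R=\sum_{R'}M_{R'}$. Thus
$$M_R=a_R+\sum_{R'}M_{R'},\qquad a_R:=W_R'-\widetilde W_R.$$
Minimizing $c_R^2+W'_R(w+c_Rv_R)$ we find, for the associated bilinear forms,
$$a_R(w)=\frac{W'_R(w,v_R)^2}{1+W'_R(v_R)},\qquad\widetilde W_R(w,v_R)=\frac{W'_R(w,v_R)}{1+W'_R(v_R)}.$$
In particular $\widetilde W_R(w,v_R)^2\le a_R(w)$.

Fix a vector $g$. For $z\ge-1$, let $w_R(z)\in\WW/\ker W_R$ be the maximizer in
$$B_R(z)=\max_w\big[2(g,1_Rw)-W_R(w)-zM_R(w)\big]\ge0.$$
Then $(g,u_R)=\widetilde W_R(w_R(-1),v_R)$, so $(g,u_R)^2\le a_R(w_R(-1))$. For $z>0$, testing the maxima $B_{R'}(z)$ with $w_R(z)$ gives
$$B_R(z)+z\,a_R(w_R(z))\le\Big\|\Big(1_R-\sum_{R'}1_{R'}\Big)g\Big\|^2+\sum_{R'}B_{R'}(z).$$
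Summing over the forest, $z\sum_Ra_R(w_R(z))\le\|g\|^2$.

It remains to pass to $z=-1$. Let $\lambda_i\in[0,1-c_0]$ be the eigenvalues of $M_R$ relative to $W_R$. Then $\prod_i(1+z\lambda_i)\,w_R(z)$ is a polynomial in $z$ of degree less than $\kappa$, and $\prod_i(1-\lambda_i)\ge c_0^\kappa$. Lagrange interpolation at $z=1,\dots,\kappa$ yields
$$a_R(w_R(-1))\le C(\kappa,c_0)\sum_{z=1}^\kappa a_R(w_R(z)).$$
Hence $\sum_R(g,u_R)^2\lesssim\|g\|^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:sob} and \ref{T:scale}}

The two proofs share a reduction. A \emph{field} $F$ assigns a polynomial $F(I)\in\PP_l$ to each dyadic cube $I$. We write $|F|$ for the sequence $(|F(I)|_I)_I$, see \eqref{semi}. Polynomials are regarded as constant fields.

Let $R$ be a test cube. Every $I\in\widehat R$ is subcritical and has $3I\subset4R$. Put
$$e_{R,\nu}(y)=\ell_R^\alpha\Big(\frac{y-x_R}{\ell_R}\Big)^\nu,\qquad\Gamma_R=1_{\widehat R}\sum_{|\nu|\le l}|e_{R,\nu}|.$$
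Let $\chi_R$ be a standard cutoff, equal to $1$ on $4R$ and supported in $5R$. Then $e_{R,\nu}\chi_R$ is a bounded sum of bumps for subcritical dyadic cubes near $R$, of size comparable to that of $R$. Since $\pi_I(P\chi_R)=P$ for $I\in\widehat R$, Lemma \ref{L:master} gives
\begin{equation}\label{cut}
d^\beta_I\big(TP-T(P\chi_R)\big)\le\big(\mathcal Ad^\alpha(P\chi_R)\big)_I,\qquad I\in\widehat R.
\end{equation}
So the finiteness conditions in both theorems are necessary. They amount to $\Gamma_R\in X$.

Suppose that $|\partial^\nu h|\le M\ell_R^{\alpha-|\nu|}$ on $4R$ for $|\nu|\le l+1$, and let $I\in\widehat R$. Comparing $\pi_Ih$ with the Taylor polynomial of $h$ at $x_I$ shows that $\sup_{4R}|\pi_Ih|\lesssim M\ell_R^\alpha$. Hence
\begin{equation}\label{smooth}
|\pi_Ih|_I\lesssim M\Gamma_R(I).
\end{equation}
With Lemma \ref{L:master}, this shows that the sum on the left of \eqref{test} converges absolutely.

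There are $3^n$ shifted dyadic grids such that each cube $7Q$ lies in a cube $Q^*$ of one of them with $\ell_{Q^*}\lesssim\ell_Q$. Take the bumps of Lemma \ref{L:atoms}(b), with $\varepsilon$ so small that all the $Q^*$ are test cubes. Split them into boundedly many families, each with at most one bump $\psi_Q$ per cube, and with $Q\mapsto Q^*$ an injection into a single grid. For such a family, define the fields
$$u_Q(I)=\pi_I\psi_Q\quad\hbox{if }\ell_I\le\ell_Q,\qquad u_Q(I)=0\quad\hbox{otherwise}.$$
Then $u_Q$ is supported in $\widehat{Q^*}$, and the sum $Uc=\sum c_Qu_Q$ is finite at each $I$. If $\phi=\sum c_Q\psi_Q$, then Lemmas \ref{L:atoms}(a) and \ref{L:master}, with \eqref{semi}, give
\begin{equation}\label{red}
d^\beta_I\big(T\phi-T[Uc(I)]\big)\lesssim\big((\mathcal A+\mathrm{Id})\mathcal Bc\big)_I.
\end{equation}
By Lemma \ref{L:atoms}(b) and Fatou's lemma, $T$ will be bounded once we prove
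\begin{equation}\label{goal}
\big\|\,|Uc|\,\big\|_X\lesssim\|c\|_X\qquad\hbox{for finitely supported }c.
\end{equation}

Fix a finite set of cubes $Q$. Our forest consists of the cubes $Q^*$ and the cubes of their grid lying between two of them. We attach $u_Q$ to the node $Q^*$, and the zero field to the other nodes. For $R\in\ch^s(Q^*)$, let $P_{Q,R}$ be the Taylor polynomial of degree $l$ of $\psi_Q$ at $x_R$ if $\ell_R\le\ell_Q$, and $0$ otherwise. By \eqref{smooth},
\begin{equation}\label{approx}
1_{\widehat R}\,|u_Q-P_{Q,R}|\lesssim2^{-\epsilon s}\Gamma_R,\qquad\epsilon=l+1-\alpha>0.
\end{equation}
Note that $P_{Q,Q^*}=0$, so that $|u_Q|\lesssim\Gamma_{Q^*}$.

\begin{proof}[Proof of the criterion in Theorem \ref{T:sob}]
Necessity of \eqref{test} is H\"older's inequality. For sufficiency, let $X=\mathbf b_{p,p}$. Take $P=e_{R,\nu}$ and $\phi=P\chi_R$ in \eqref{test}. By \eqref{cut} and Lemma \ref{L:atoms}(a),
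$$\EE_R(TP,TP)\lesssim\EE_R(TP,TP)^{1/p'}|R|^{1/p}.$$
Therefore $\|\Gamma_R\|_X^p\lesssim|R|$.

Identify a field $F$ with the function $\bd^\beta_I(T[F(I)])$ on the disjoint union of the cubes $3I$. Its $L^p$ norm is a constant multiple of $\|\,|F|\,\|_X$. Let $\WW$ be the image of $\PP_l$, restricted to the sets $\widehat R$ of the forest. By \eqref{approx}, a fixed multiple of $|Q|^{-1/p}u_Q$ satisfies \eqref{H}. If $w$ is the image of $P$ and $c$ is supported in $\{Q:Q^*\subset R\}$, then \eqref{test} and \eqref{red} give
$$\Big|\int_{\widehat R}J(w)\,Uc\Big|\lesssim\|w\|_R^{p-1}\Big(\sum_Q|Q||c_Q|^p\Big)^{1/p}.$$
By duality this is \eqref{T}. Lemma \ref{L:Lp} now yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:scale}]
By John's theorem, we may replace each seminorm $|\cdot|_I$ on $\PP_l$ by a uniformly equivalent Hilbertian one.

Suppose that $T$ is bounded. By \eqref{red}, $U$ is bounded from $X$ into $X(\R^\kappa)$, $\kappa=\dim\PP_l$, when we use orthonormal coordinates at each $I$. Krivine's theorem \cite[Theorem 1.f.14]{LT} states that a bounded linear operator $S$ between Banach lattices satisfies
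$$\Big\|\Big(\sum|Sx_i|^2\Big)^{1/2}\Big\|\le K_G\|S\|\,\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.$$
Apply it to each coordinate of $U$. With Lemma \ref{L:atoms}(b), \eqref{red} and the $\ell^2$ properties of $\mathcal A$ and $\mathcal B$, we get
$$\Big\|\Big(\sum_i(d^\beta T\phi_i)^2\Big)^{1/2}\Big\|_X\lesssim\Big\|\Big(\sum_i(d^\alpha\phi_i)^2\Big)^{1/2}\Big\|_X.$$
Now \eqref{quad} follows from the triangle inequality.

Conversely, assume \eqref{quad}. Let $Z=X\times X$ with the sum norm, viewed as a lattice of functions on two copies of the set of dyadic cubes. Consider the pairs $(z,z')$ in $Z$ of the two following kinds, and their positive multiples:
\begin{enumerate}[(I)]
\item $z=(1_{\widehat R}|P+Uc|,\,|c|)$ and $z'=(1_{\widehat R}|P|,\,0)$, where $R$ is a node, $P\in\PP_l$, and $c$ is supported in $\{Q:Q^*\subset R\}$;
\item $z=(0,\,1_{\{Q\}})$ and $z'=\big(2^{\epsilon s/2}\sum_{R\in\ch^s(Q^*)}1_{\widehat R}|u_Q-P_{Q,R}|,\,0\big)$, where $s\ge0$.
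\end{enumerate}
We claim that there is $K$, independent of the forest, such that every finite family of such pairs satisfies
\begin{equation}\label{pairs}
\Big\|\Big(\sum_i(z_i')^2\Big)^{1/2}\Big\|_Z\le K\Big\|\Big(\sum_iz_i^2\Big)^{1/2}\Big\|_Z.
\end{equation}
For kind (I), this follows from \eqref{quad} with $\phi=\sum c_Q\psi_Q$, from \eqref{red}, and from Lemma \ref{L:atoms}(a). For kind (II), fix $s$. Apply \eqref{quad} with $P=\lambda_Qe_{R,\nu}$ and $\phi=-P\chi_R$, for all $Q$, all $R\in\ch^s(Q^*)$ and all $|\nu|\le l$. By \eqref{cut}, Lemma \ref{L:atoms}(a) and \eqref{FS},
$$\Big\|\Big(\sum_Q\lambda_Q^2\sum_{R\in\ch^s(Q^*)}\Gamma_R^2\Big)^{1/2}\Big\|_X\lesssim\|\lambda\|_X.$$
The constant does not depend on $s$. Indeed, the bumps associated with $Q$ belong to boundedly many generations, about $s$ below that of $Q$, and they lie in $CQ$ with bounded overlap. By \eqref{approx} we can now sum in $s$, and \eqref{pairs} follows.

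Let $H$ be the span of the fields $1_{\widehat R}P$ and $1_{\widehat R}u_Q$. Let $Y$ be the span of the functions $(|F|^2,0)$, $F\in H$, and $(0,1_{\{Q\}})$. Both spaces are finite dimensional. Let $\omega$ be a linear functional on $Y$ that is nonnegative on nonnegative functions and satisfies
$$\omega((z')^2)\le4K^2\omega(z^2)\qquad\hbox{for all the pairs.}$$
Then $\omega(|F|^2,0)^{1/2}$ is a Hilbertian seminorm on $H$, for which the multiplications by $1_{\widehat R}$ are orthogonal projections. Put $m_Q=\omega(0,1_{\{Q\}})$. By (II), $u_Q$ is a null vector if $m_Q=0$. The other vectors $u_Q/(2K\sqrt{m_Q})$ satisfy \eqref{H}, with exponent $\epsilon/2$. By (I), they satisfy \eqref{NC}. Lemma \ref{L:hilbert} gives
$$\omega((y')^2)\le C_1^2\,\omega(y^2),\qquad y'=(|Uc|,0),\quad y=(0,|c|),$$
with $C_1$ independent of $\omega$ and of the forest.

By the bipolar theorem, $(y')^2-C_1^2y^2$ lies in the closure of the convex cone in $Y$ generated by the nonpositive functions and the functions $(z')^2-4K^2z^2$. So, given $\eta>0$, there is a finite family of pairs such that, pointwise,
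$$(y')^2+4K^2b^2\le C_1^2y^2+(b')^2+|e|.$$
Here $b^2=\sum z_i^2$, $(b')^2=\sum(z_i')^2$, and $e\in Y$ has $\|\,|e|^{1/2}\|_Z\le\eta$. From \eqref{pairs} we get
$$\max\{\|y'\|_Z,\,2K\|b\|_Z\}\le C_1\|y\|_Z+K\|b\|_Z+\eta.$$
Hence $K\|b\|_Z\le C_1\|y\|_Z+\eta$, and then $\|y'\|_Z\le2C_1\|y\|_Z+2\eta$. This proves \eqref{goal}.
\end{proof}

\subsection{Sharpness}

We first prove the last assertion of Theorem \ref{T:sob}.

\begin{prop}
Let $2<r=p<\infty$ and $\rho\equiv1$. There are operators $T_N$ of type $(1,0)$ that satisfy \eqref{type} and \eqref{test} uniformly in $N$, and whose norms on $W^{1,p}_\LL=B^1_{p,p}$ tend to infinity.
\end{prop}

\begin{proof}
Let $h=2^{-N}$ and $\Phi(x)=h\cos(2\pi x_1/h)$. Let $\varphi_h=h^{-n}\varphi(\cdot/h)$, where $\varphi\in C_c^\infty(B(0,1))$ and $\int\varphi=1$. Define
$$T_Nf=\Phi\cdot(\varphi_h*\partial_1f).$$
These operators fall uniformly under the model case, with $\delta=2$. For affine $P$ we have $T_NP=(\partial_1P)\Phi$. The numbers $m_Q=(d^1_Q\Phi)^p$ satisfy
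$$m_Q\lesssim\min\{\ell_Q/h,h/\ell_Q\}^p,\qquad m_Q\sim1\quad\hbox{if }\ell_Q=h.$$
They are invariant under translations of $Q$ by $\max\{h,\ell_Q\}\mathbb Z^n$. Write $\|f\|$ for the norm in $B^1_{p,p}$, and let $\vartheta_jf=\sum_{\ell_Q=2^j}(\partial_1\pi_Qf)1_Q$. By \eqref{poly},
\begin{equation}\label{theta}
\|\vartheta_jf-\vartheta_{j+1}f\|_p\lesssim\|f\|,\qquad\|\vartheta_jf\|_\infty\lesssim2^{-jn/p}\|f\|.
\end{equation}

Take $f=\chi\sum_{k=1}^{N-C}\pm2^{-k}\sin(2^kx_1)$, where $\chi\in C_c^\infty$ equals $1$ on $[-2,3]^n$. Lemma \ref{L:atoms}(a) gives $\|f\|\lesssim N^{1/p}$. Averaging over the signs, we find a choice with $\|\vartheta_{-N}f\|_{L^2([0,1]^n)}\gtrsim N^{1/2}$. By Lemma \ref{L:master}, $\|T_N\|\ge cN^{1/2-1/p}-C$.

By the same lemma, \eqref{test} reduces to
$$|\Sigma|\lesssim\mu^{1/p'}\|\phi\|,\qquad\Sigma=\sum_{Q\in\widehat R}|Q|m_Q\,\partial_1\pi_Q\phi,\qquad\mu=\sum_{Q\in\widehat R}|Q|m_Q.$$
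From \eqref{theta},
\begin{equation}\label{log}
\|\vartheta_j\phi\|_{L^p(4R)}\lesssim\big(1+\log(\ell_R/2^j)\big)\|\phi\|,\qquad2^j\le\ell_R.
\end{equation}
If $\ell_R\le Ch$, the required bound follows from \eqref{log} and H\"older's inequality.

If $\ell_R>Ch$, then $\mu\sim|R|$. The cubes of side $2^j$ in $\widehat R$ fill a rectangle $E_j\subset2R$, and
$$\Sigma=\sum_j\int_{E_j}m_j\,\vartheta_j\phi,$$
where $m_j$ is $h$-periodic and $m_j\lesssim2^{-p|j+N|}$. By \eqref{theta}, replacing every $\vartheta_j$ by $\vartheta_{-N}$ costs $O(|R|^{1/p'}\|\phi\|)$. So does replacing $m_j$ by its mean. Indeed, this changes the integral only on the cubes of side $h$ that meet $\partial E_j$. Their total measure is $O(|R|h/\ell_R)$, and \eqref{log} applies.

Finally, $\|\vartheta_{-N}\phi-\varphi_h*\partial_1\phi\|_p\lesssim\|\phi\|$, since both expressions agree on affine functions. Moreover,
$$\Big|\int_{E_j}\varphi_h*\partial_1\phi\Big|\lesssim\|1_{E_j}\|_{B^0_{p',p'}}\|\phi\|\lesssim|R|^{1/p'}\|\phi\|.$$
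The last bound holds because the Littlewood--Paley piece of $1_{E_j}$ at scale $s$ has $L^{p'}$ norm $O(|R|^{1/p'}\min\{(s/\ell_R)^{1/p'},(\ell_R/s)^{n/p}\})$. Summing in $j$ finishes the proof.
\end{proof}

In Theorem \ref{T:holder}, the summability of $(\theta_k)$ cannot be replaced by boundedness. To see this, let $\alpha>0$ and $\beta<1$. Take nonzero $\psi\in C_c^\infty(B(0,1))$ and $\zeta\in C_c^\infty(\{1<|y|<2\})$ with $\int\zeta=0$. For $2^{N+2}h\le\rho(0)$, let
$$K(x,y)=h^\beta\psi(x/h)\sum_{k=3}^N(2^kh)^{-\alpha-n}\zeta(y/2^kh).$$
These kernels define operators in the class of \cite{MSTZ} with $\delta=\beta$, uniformly in $N$. For $\gamma=0$ they are uniformly Hilbert--Schmidt. Also $T1=0$. The function $f=\sum_{k=3}^N(2^kh)^\alpha\zeta(\cdot/2^kh)$ has bounded norm in $BMO^\alpha_\LL$. But $Tf=c(N-2)h^\beta\psi(\cdot/h)$ has norm comparable to $N$ in $BMO^\beta_\LL$.

\section{Applications}\label{S:appl}

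Lemma \ref{L:master} and its proof remain valid when $Tf$ takes values in a Banach space. In the following result, the condition of \cite{MSTZ} at one order implies pointwise estimates at all lower orders.

\begin{prop}\label{P:self}
Let $0\le\alpha<\alpha_1$ and $\alpha_1+\gamma<1$. Let $T$ be of type $(\alpha,\gamma)$, possibly vector valued. Assume that the mean oscillation of $T1$ on $B(x,s)$, $s\le\rho(x)/2$, is $O(s^\gamma(s/\rho(x))^{\alpha_1})$. Then there is a summable sequence $(\tau'_i)$ such that
$$d^\beta_Q(Tf)\le\sum_{i\ge0}\tau'_i\,d^\alpha_{Q^{(i)}}f\qquad\hbox{for all dyadic }Q.$$
\end{prop}

\begin{proof}
By Lemma \ref{L:master}, it is enough to estimate $|\pi_Qf|\,d^\beta_Q(T1)$ for subcritical $Q$, where $\pi_Qf$ is now a constant. We have
$$d^\beta_Q(T1)\lesssim\ell_Q^{-\alpha}(\ell_Q/\rho_Q)^{\alpha_1}.$$
This follows from Campanato's theorem if $\ell_Q/\rho_Q$ is small, and from \eqref{semi} otherwise. By \eqref{poly},
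$$|\pi_Qf|\lesssim\sum_{2^i\ell_Q\le2\rho_Q}(2^i\ell_Q)^\alpha d^\alpha_{Q^{(i)}}f.$$
The product is at most $C\sum_{i\geq0}2^{-i(\alpha_1-\alpha)}d^\alpha_{Q^{(i)}}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:appl}]
Choose $\alpha_1>\alpha$ in the same range as $\alpha$. By \cite[Section 4]{MSTZ}, each operator in the statement is a $\gamma$-Schr\"odinger-Calder\'on-Zygmund operator, or the pointwise norm of a vector valued one. Its smoothness exponent exceeds $\alpha_1+\gamma$, and it satisfies the $T1$ condition of order $\alpha_1$. So Proposition \ref{P:self} applies. Since $\beta<1$, we have $d^\beta_Q(\|G\|)\le2d^\beta_Q(G)$ for vector valued $G$. Hence its conclusion also holds for the maximal operators and the $g$-functions. Taking the $\ell^q$ norm over the cubes $Q\ni x$ gives the pointwise inequality. Taking the norm of $X$ gives the boundedness from $X^\alpha_\LL$ into $X^\beta_\LL$.
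\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFST} J. J. Betancor, R. Crescimbeni, J. C. Fari\~na, P. R. Stinga and J. L. Torrea, A $T1$ criterion for Hermite-Calder\'on-Zygmund operators on the $BMO_H(\R^n)$ space and applications, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{12} (2013).

\bibitem{BHQ} B. Bongioanni, E. Harboure and P. Quijano, Weighted inequalities for Schr\"odinger type singular integrals, \emph{J. Fourier Anal. Appl.} \textbf{25} (2019).

\bibitem{BLL} T. A. Bui, J. Li and F. K. Ly, $T1$ criterions for generalised Calder\'on--Zygmund type operators on Hardy and BMO spaces associated to Schr\"odinger operators and applications, arXiv:1510.02531.

\bibitem{BL} T. A. Bui and F. K. Ly, Calder\'on--Zygmund operators on local Hardy spaces, \emph{Potential Anal.} \textbf{60} (2024).

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, Local properties of solutions of elliptic partial differential equations, \emph{Studia Math.} \textbf{20} (1961).

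\bibitem{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} \textbf{60/61} (1990).

\bibitem{CT} A. Culiuc and S. Treil, The Carleson embedding theorem with matrix weights, \emph{Int. Math. Res. Not.} (2019); arXiv:1508.01716.

\bibitem{DLT} E. Dalmasso, G. R. Lezama and M. Toschi, A $T1$ criterion for Schr\"odinger--Calder\'on--Zygmund operators with exponential decay, arXiv:2607.02705.

\bibitem{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for generalized Calder\'on--Zygmund operators, \emph{Ann. of Math.} \textbf{120} (1984).

\bibitem{DT} M. De Le\'on-Contreras and J. L. Torrea, Lipschitz spaces adapted to Schr\"odinger operators and regularity properties, arXiv:1901.06898.

\bibitem{DP} F. Di Plinio, Sparse domination modulo polynomials, arXiv:2610.09771.

\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} \textbf{93} (1971).

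\bibitem{KLW} N. J. Kalton, E. Lorist and L. Weis, Euclidean structures and operator theory in Banach spaces, \emph{Mem. Amer. Math. Soc.} \textbf{288} (2023).

\bibitem{KS} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} \textbf{36} (1986).

\bibitem{Le} P. G. Lemari\'e, Continuit\'e sur les espaces de Besov des op\'erateurs d\'efinis par des int\'egrales singuli\`eres, \emph{Ann. Inst. Fourier} \textbf{35} (1985).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{MSTZ} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang, Regularity estimates in H\"older spaces for Schr\"odinger operators via a $T1$ theorem, \emph{Ann. Mat. Pura Appl.} \textbf{193} (2014); arXiv:1109.6156.

\bibitem{MS} V. G. Maz'ya and T. O. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

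\bibitem{Me} M. Meyer, Une classe d'espaces fonctionnels de type BMO. Application aux int\'egrales singuli\`eres, \emph{Ark. Mat.} \textbf{27} (1989).

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Two weight inequalities for individual Haar multipliers and other well localized operators, \emph{Math. Res. Lett.} \textbf{15} (2008).

\bibitem{PT} M. Prats and X. Tolsa, A $T(P)$ theorem for Sobolev spaces on domains, \emph{J. Funct. Anal.} \textbf{268} (2015).

\bibitem{Sh} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} \textbf{45} (1995).

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{Vu} E. Vuorinen, Two-weight $L^p$-inequalities for dyadic shifts and the dyadic square function, \emph{Studia Math.} \textbf{237} (2017).

\bibitem{Yo} A. Youssfi, Continuit\'e-Besov des op\'erateurs d\'efinis par des int\'egrales singuli\`eres, \emph{Manuscripta Math.} \textbf{65} (1989).

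\end{thebibliography}

\end{document}
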